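\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}

\title{Morita equivalences for blocks with normal defect groups and blocks of $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

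\begin{document}

\maketitle

\begin{abstract}
Every Morita equivalence between blocks over a complete discrete valuation ring is expected to have endopermutation source. We show that, in any characteristic, every Morita equivalence between two blocks with normal defect groups has linear source. This settles the case of characteristic $2$ left open by Livesey and Marchi. In odd characteristic we go beyond normal defect groups and show that every Morita equivalence between blocks of $p$-solvable groups has endopermutation source.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\cO$ whose residue field $k=\cO/\pi\cO$ is algebraically closed of characteristic $p$. Its field of fractions $K$ has characteristic zero and is assumed to contain enough roots of unity for all the finite groups considered. Blocks are block algebras over $\cO$, and Morita equivalences are $\cO$-linear.

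A bimodule for blocks of $\cO G$ and $\cO G'$ is an $\cO(G\times G')$-module, so if it induces a Morita equivalence it has a source. For a block $b$, the Morita auto-equivalences form the Picard group $\Pic(b)$. Those with trivial, linear and endopermutation source form subgroups
\[
\cT(b)\leq\cL(b)\leq\cE(b)\leq\Pic(b),
\]
studied in \cite{BKL}. A folklore conjecture (see, for instance, \cite{Hu}) asserts that every Morita equivalence between blocks has endopermutation source, and in particular that $\Pic(b)=\cE(b)$. It holds for nilpotent blocks \cite[Theorem 8.2]{Pu}; further cases of the equality $\Pic(b)=\cE(b)$ are treated in \cite{BKL,EL,Ma}.

Suppose that $b$ has a normal defect group $D$. Livesey \cite{Liv} proved that $\Pic(b)=\cL(b)$ when $D$ and the inertial quotient are abelian. Livesey and Marchi \cite{LM} then proved it for all such $b$ when $p>2$, and for $p=2$ provided that $C_2$ is not a direct factor of $D/[D,D]$. Our first theorem removes this proviso and allows the two blocks to be different.

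\begin{thm*}[\ref{thm:normal}]
Let $p$ be any prime and let $b$, $b'$ be blocks with normal defect groups. Then every Morita equivalence between $b$ and $b'$ has linear source. In particular, $\Pic(b)=\cL(b)$.
\end{thm*}

A block with normal defect group is source algebra equivalent to a block of a $p$-solvable group of $p$-length at most one. For odd $p$ we prove the conjecture for $p$-solvable groups of arbitrary $p$-length.

\begin{thm*}[\ref{thm:solvable}]
Let $p>2$ and let $b$, $b'$ be blocks of $p$-solvable groups $G$, $G'$. Then every Morita equivalence between $b$ and $b'$ has endopermutation source, and it has linear source if $O_{p'}(G)$ and $O_{p'}(G')$ are central. In particular, $\Pic(b)=\cE(b)$.
\end{thm*}

We do not prove the second theorem for $p=2$. Oddness is needed in Lemmas \ref{lem:lifts} and \ref{lem:rigid}.

As in \cite{EL,Liv,LM}, the aim is to show that a Morita equivalence, once twisted by a linear character, respects the quotients by the largest normal $p$-subgroups, and then to use Weiss' criterion. We also take from \cite{LM} the reduction to abelian defect groups and the idea of comparing the valuations of $p$ and of $1-\xi$, for a root of unity $\xi$, in Ext groups. That comparison says nothing when $\xi=-1$, and we replace it there by an eigenspace argument. The last step for $p$-solvable groups is modelled on the theorem of Roggenkamp and Scott on automorphisms of $p$-adic group rings (see \cite{HK,He}). There the relevant quotient is assumed to be respected; here most of the work goes into proving that it is.

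We use the following notation. Lattices are finitely generated and $\cO$-free. A bar denotes reduction modulo $\pi$, and $R=\cO/p\cO$. We write $I(Q)$ for the augmentation ideal of $\cO Q$, $g_p$ for the $p$-part of a group element $g$, and $G_x$ for the stabiliser of $x$ in $G$. If $Q\lhd G$ and $B$ is a block of $\cO G$, then $\Irr(B|1_Q)$ consists of the irreducible characters of $B$ with $Q$ in their kernel. A pair $(g,g')$ acts on a bimodule by $m\mapsto gmg'^{-1}$.

In \S\ref{sec:setup} we fix the set up. Normal defect groups are dealt with in \S\ref{sec:normal}, by elementary means. In \S\ref{sec:ext} we use Ext groups to find, for odd $p$, a first pair of normal subgroups respected by a Morita equivalence. The main theorems are proved in \S\ref{sec:main}.

\section{Reduced blocks}\label{sec:setup}

Let $G$ be a $p$-solvable group in which $Z=O_{p'}(G)$ is central, and let $e\in\cO Z$ be a primitive idempotent. Put $N=O_p(G)$ and let $P$ be a Sylow $p$-subgroup of $G$. By the Hall--Higman lemma $C_G(N)=Z(N)\times Z$, so $B=\cO Ge$ is a block with defect group $P$. We call such a block \emph{reduced}.

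For any $p$-subgroup $Q$ of a $p$-solvable group we have $O_{p'}(C_G(Q))\leq O_{p'}(G)$, so $\cO C_G(Q)e$ is again reduced. If $Q\lhd G$ and $H=QC_G(Q)$, then $H/Q$ is the quotient of $C_G(Q)$ by a central $p$-subgroup, so $\cO(H/Q)e$ is reduced too. Finally, $\Irr(B|1_N)$ contains a character of $p'$-degree, as one sees by inducing a linear character of $PZ/P$ from $PZ$ to $G$.

\begin{assumption}\label{ass}
$B=\cO Ge$ and $B'=\cO G'e'$ are reduced blocks, and $M$ is a $B$-$B'$-bimodule inducing a Morita equivalence. Notation introduced for $G$ is used, with a prime, for $G'$.
\end{assumption}

This assumption is in force up to and including Theorem \ref{thm:reduced}. It is symmetric, as we may replace $M$ by its dual. The bimodule $M$ induces a bijection $\chi\leftrightarrow\chi'$ between $\Irr(B)$ and $\Irr(B')$ that preserves decomposition numbers. Let $\mu$ be the character of $M$ as an $\cO(G\times G')$-lattice. Then
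\begin{equation}\label{eq:mu}
\chi(g)=\frac1{|G'|}\sum_{g'\in G'}\mu(g,g')\chi'(g').
\end{equation}
By \cite[\S1]{Br}, $|P|=|P'|$, the degrees $\chi(1)$ and $\chi'(1)$ have the same $p$-part, and $\mu(g,g')$ is divisible in $\cO$ by $|C_G(g)|$ and by $|C_{G'}(g')|$.

Let $Q\lhd G$ and $Q'\lhd G'$ be $p$-subgroups, and put $M_{Q'}=M/MI(Q')$. We say that $M$ \emph{matches} $Q$ with $Q'$ if $I(Q)M=MI(Q')$. Since $M$ is free over $\cO Q$ and over $\cO Q'$, both sides are pure sublattices. Hence the condition says precisely that $\Irr(B|1_Q)$ corresponds to $\Irr(B'|1_{Q'})$. When it holds, $|Q|=|Q'|$ and $M_{Q'}$ induces a Morita equivalence between $\cO(G/Q)e$ and $\cO(G'/Q')e'$.

If $\omega$ is a linear character of $G$ of $p$-power order, we write $\omega M$ for $M$ with its left action multiplied by $\omega$, and call it a \emph{twist} of $M$. A twist again satisfies Assumption \ref{ass}.

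\begin{lem}\label{lem:twist}
Let $Q\lhd G$ and $Q'\lhd G'$ be $p$-subgroups, and suppose that $Q$ acts on $M_{Q'}$ through a linear character $\lambda$. Then $|Q|\leq|Q'|$, and $\lambda$ extends to a linear character $\omega$ of $G$ of $p$-power order. If $|Q|=|Q'|$, then $\omega^{-1}M$ matches $Q$ with $Q'$.
\end{lem}

\begin{proof}
Take $\chi'\in\Irr(B'|1_{N'})$ of $p'$-degree. Then $\chi$ has $p'$-degree and occurs in $M_{Q'}$, so $\det\chi$ restricts to $\lambda^{\chi(1)}$ on $Q$. A suitable power of $\det\chi$ serves as $\omega$. After twisting we have $I(Q)M\subseteq MI(Q')$. The quotients of $M$ by these sublattices are lattices of ranks $\operatorname{rk}(M)/|Q|$ and $\operatorname{rk}(M)/|Q'|$, which gives the remaining claims.
\end{proof}

\section{Normal defect groups}\label{sec:normal}

In this section $p$ is arbitrary, $G=D\rtimes E$ and $G'=D'\rtimes E'$, where $D$, $D'$ are $p$-groups and $E$, $E'$ are $p'$-groups. Thus $Z=C_E(D)=C_E(D/\Phi(D))$. Our goal is the following.

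\begin{prop}\label{prop:normal}
The group $D$ acts on $M_{D'}$ through a linear character.
\end{prop}

If $M$ matches $Q\leq\Phi(D)$ with $Q'\leq\Phi(D')$, we may replace $G$, $G'$, $M$ by $G/Q$, $G'/Q'$, $M_{Q'}$. The blocks remain reduced and $M_{D'}$ does not change. By Clifford theory, $\Irr(B|1_{[D,D]})$ is the set of characters of $B$ of $p'$-degree, so $M$ matches $[D,D]$ with $[D',D']$. \emph{We therefore assume that $D$ and $D'$ are abelian.}

Put $Y=M_{D'}$. The $B$-module $\ov Y=M\otimes_{B'}kE'e'$ is semisimple, so $D$ acts trivially on it. As $|D|=|D'|$, it follows that
\begin{equation}\label{eq:rad}
I(D)\ov M=\ov MI(D'),
\end{equation}
and $\ov Y$ induces a Morita equivalence between the semisimple algebras $kEe$ and $kE'e'$. By Nakayama's lemma $\End_{\cO E'}(Y)=\cO Ee$. Hence each $x\in D$ acts on $Y$ as an element $\epsilon(x)\in\cO Ee$. The map $\epsilon$ is multiplicative, $\epsilon(x)\equiv1\pmod\pi$, and $\epsilon({}^sx)=s\epsilon(x)s^{-1}$ for $s\in E$.

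Write $D'=\langle d_1\rangle\times\dots\times\langle d_n\rangle$ and $t_i=d_i-1$. The monomials $\prod t_i^{j_i}$, with $j_i$ less than the order of $d_i$, form a basis of $\cO D'$. Choose an $E\times E'$-equivariant splitting of $M\to Y$. This identifies $M$ with $Y\otimes\cO D'$, and $x\in D$ acts as an element
\begin{equation}\label{eq:expand}
\epsilon(x)+\sum_i\tau_i(x)t_i+(\text{higher monomials})
\end{equation}
of $\End_\cO(Y)\otimes\cO D'$.

Let $V=k\otimes_\ZZ D=J(kD)/J(kD)^2$, and write $\bar x$ for the image of $x\in D$ in $V$. The $t_i$ give a basis of $V'$. Since $\ov M$ is free over $kD$ and over $kD'$, \eqref{eq:rad} identifies both $V\otimes\ov Y$ and $\ov Y\otimes V'$ with $I(D)\ov M/I(D)^2\ov M$. We obtain an isomorphism of $k(E\times E')$-modules
\[
\tau:V\otimes\ov Y\longrightarrow\ov Y\otimes V',\qquad
\bar x\otimes y\longmapsto\sum_i\ov\tau_i(x)y\otimes t_i.
\]
Let $T$ be a set of representatives for the non-trivial cosets of $Z$ in $E$. For $c=c_1+\sum_{s\in T}c_ss\in kEe$, with coefficients in $k$, equivariance gives
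\begin{equation}\label{eq:comm}
\sum_i[c,\ov\tau_i(x)]\,y\otimes t_i=\tau\Big(\sum_{s\in T}c_s({}^s\bar x-\bar x)\otimes sy\Big).
\end{equation}
The elements of $T$ act on $\ov Y$ as linearly independent operators. So the commutators $[c,\ov\tau_i(x)]$ determine each vector $c_s({}^s\bar x-\bar x)$.

\begin{lem}\label{lem:diag}
Let $x\in D$. If the operators $\ov\tau_i(x)$ commute with one another, then they are diagonalisable.
\end{lem}

\begin{proof}
For $v\in V$ and $v'\in V'$ put
\[
Y(v,v')=\{y\in\ov Y\mid\tau(v\otimes y)=y\otimes v'\}.
\]
For fixed $v$ these are the joint eigenspaces of the components of $\tau(v\otimes-)$, so their sum is direct. Using $\tau^{-1}$, we see that their sum is also direct for fixed $v'$. They are permuted by $E\times E'$ in the same way as the pairs $(v,v')$. In particular, $Y(v,v')$ is a $kE_v$-$kE'_{v'}$-bimodule.

Now let $v=\bar x$ and let $j$ be a primitive idempotent of $kE_ve$. The non-zero space $j\ov Y$ is stable under the commuting operators $\ov\tau_i(x)$, so it contains a joint eigenvector. Thus $jY(v,v')j'\neq0$ for some $v'$ and some primitive idempotent $j'$ of $kE'_{v'}e'$.

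The module $jY(v,v')$ then contains a copy of the simple module $j'kE'_{v'}$. Its translates under $E'$ generate a submodule $U\cong j'kE'$ of $j\ov Y$, and $U$ is spanned by joint eigenvectors. Symmetrically, $\ov Yj'$ contains a copy of $kEj$. Write $\ell$ for composition length. Since $\ov Y$ induces a Morita equivalence between semisimple algebras,
\[
\ell(U)\leq\ell(j\ov Y)=\ell(kEj)\leq\ell(\ov Yj')=\ell(j'kE')=\ell(U).
\]
Therefore $U=j\ov Y$. The lemma follows on writing $e$ as a sum of such idempotents $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Write $\epsilon(x)=\epsilon_1(x)+\sum_{s\in T}\epsilon_s(x)s$, with coefficients in $\cO$. We must show that $\epsilon_s=0$ for all $s\in T$. Suppose not, and let $\pi^m$ generate the ideal spanned by the $\epsilon_s(x)$ with $s\in T$ and $x\in D$. Then $m\geq1$. Put
\[
a_s(x)=\ov{\pi^{-m}\epsilon_s(x)}\in k,\qquad a(x)=\sum_{s\in T}a_s(x)s.
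\]
As $\epsilon$ is multiplicative, each $a_s$ is a homomorphism from $D$ to the additive group of $k$. We reach a contradiction by showing that every $a_s$ is zero.

\medskip\noindent\emph{Case 1: $\pi^m\notin p\cO$.}
Compare the coefficients of $t_i$ in $x_1x_2=x_2x_1$, using \eqref{eq:expand} and working modulo $p$. This gives
\[
[\epsilon(x_1),\tau_i(x_2)]\equiv[\epsilon(x_2),\tau_i(x_1)]\pmod p.
\]
Dividing by $\pi^m$ and reducing, $[a(x_1),\ov\tau_i(x_2)]=[a(x_2),\ov\tau_i(x_1)]$. By \eqref{eq:comm},
\[
a_s(x_1)({}^s\bar x_2-\bar x_2)=a_s(x_2)({}^s\bar x_1-\bar x_1)
\]
for all $s\in T$. We can choose $x_2$ with ${}^s\bar x_2\neq\bar x_2$, so $a_s$ vanishes on $C_D(s)$. The identity $\epsilon({}^sx)=s\epsilon(x)s^{-1}$ gives $a_s({}^sx)=a_s(x)$, so $a_s$ also vanishes on $[D,s]$. Since $D=C_D(s)[D,s]$, we have $a_s=0$.

\medskip\noindent\emph{Case 2: $\pi^m\in p\cO$.}
The eigenvalues of $\epsilon(x)$ on $Y$ are $p$-power roots of unity, all congruent to $\epsilon_1(x)$ modulo $\pi^m$. For some $x$ they are not all equal. The only $p$-power root of unity $\xi\neq1$ with $1-\xi\in p\cO$ is $\xi=-1$. Hence $p=2$, $\pi^m\cO=2\cO$, and the eigenvalues of each $\epsilon(x)$ agree up to sign.

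It follows that $\Phi(D)$ acts on $Y$ through a linear character. By Lemma \ref{lem:twist} we may twist $M$ so that this character is trivial; this changes neither $m$ nor the $a_s$. Now all the eigenvalues are $\pm1$, and
\[
\epsilon(x)=1-2c(x),\qquad c(x)\in\cO Ee.
\]
Up to adding a scalar, $\ov c(x)$ is a non-zero multiple of $a(x)$.

As $D$ acts trivially on $Y/2Y$ and $|D|=|D'|$, we have $I(D)M+2M=MI(D')+2M$. So the Morita equivalence preserves the property of a lattice that the defect group acts trivially on it modulo $2$. An irreducible character of $B$ is afforded by such a lattice if and only if it has $\Phi(D)$ in its kernel. Indeed, an element of finite order congruent to $1$ modulo $2$ has eigenvalues $\pm1$; conversely, a character in $\Irr(B|1_{\Phi(D)})$ is induced from a lattice on which $D$ acts by a character with values $\pm1$. Hence $M$ matches $\Phi(D)$ with $\Phi(D')$, and we may assume that $D$ and $D'$ are elementary abelian.

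Now $t_i^2=-2t_i$. Fix $x\in D$, omit it from the notation, and expand $x^2=1$ using \eqref{eq:expand}. The coefficient of $t_it_j$, for $i\neq j$, shows that $\ov\tau_i$ and $\ov\tau_j$ commute. The coefficient of $t_i$ gives $\epsilon\tau_i+\tau_i\epsilon-2\tau_i^2=0$. Dividing this by $2$ and reducing, we find
\[
[\ov c,\ov\tau_i]=\ov\tau_i+\ov\tau_i^{\,2}.
\]
By Lemma \ref{lem:diag}, $\ov\tau_i$ is diagonalisable. With respect to its eigenspaces, the right hand side is block diagonal, while the diagonal blocks of the left hand side are zero. So both sides vanish, and \eqref{eq:comm} yields $a_s(x)({}^s\bar x-\bar x)=0$ for all $s\in T$.

Thus the homomorphism $a_s$ vanishes outside the proper subgroup $C_D(s)$. The complement of a proper subgroup generates $D$, so $a_s=0$.
\end{proof}

\section{Ext groups}\label{sec:ext}

We return to arbitrary reduced blocks. Let $A$ be the normal closure in $G$ of $\Omega_1(Z(P))$. Since $C_G(N)=Z(N)\times Z$, we have $Z(P)\leq Z(N)$. So $A$ is an elementary abelian subgroup of $Z(N)$, non-trivial unless $P=1$. We will show that, for odd $p$, a twist of $M$ matches $A$ with $A'$.

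The first lemma is an argument of support variety type, and it holds for all $p$.

\begin{lem}\label{lem:support}
Let $u\in Z(P)$ have order $p$. If $\mu(u,g')\neq0$, then $g'_p\in A'$.
\end{lem}

\begin{proof}
Call $g'\in G'$ \emph{relevant} if $\mu(u,g')\neq0$. In that case $M$ is not projective over $\langle w\rangle$, where $w=(u,g'_p)$, because characters of projective lattices vanish on $p$-singular elements. A lattice for a cyclic $p$-group is projective if it is so over the subgroup of order $p$, and $M$ is projective over both $G\times1$ and $1\times G'$. Hence $g'_p$ has order exactly $p$.

We first find one relevant element with $g'_p\in A'$. Take $\chi\in\Irr(B)$ of $p'$-degree, so that $\chi(u)$ is a unit. Summing \eqref{eq:mu} by conjugacy classes, we see that $\mu(u,g')/|C_{G'}(g')|$ is a unit for some $g'$. But $|P|$ divides $\mu(u,g')$. So $g'$ centralises a Sylow $p$-subgroup of $G'$, and $g'_p$ lies in the centre of that subgroup. Therefore $g'_p\in A'$.

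Put $U=\langle u\rangle$ and let $t$ generate $H^2(U,k)$. As $\ov M$ is projective over $kG'$, with endomorphism ring $\ov B$, there is an isomorphism of graded algebras
\[
\Lambda:=\Ext^*_{k(U\times G')}(\ov M,\ov M)\cong H^*(U,\ov B),
\]
where $U$ acts on $\ov B$ by conjugation. The $kU$-module $\ov B$ is the direct sum of $kC_G(u)e$ and a free module. So in positive degrees $\Lambda$ agrees with $H^*(U,k)\otimes kC_G(u)e$.

Let $c\in H^{2n}(G',k)$ with $n\geq1$. Its image in $\Lambda$ is central, hence of the form $t^n\otimes z$ with $z\in Z(kC_G(u)e)$. This centre is local, so there is $\alpha\in k$ such that $c-\alpha t^n$ has nilpotent image in $\Lambda$. For relevant $g'$, the restriction of $t$ to $\langle w\rangle$ has non-nilpotent image in $\Ext^*_{k\langle w\rangle}(\ov M,\ov M)$. It follows that $c-\alpha t^n$ restricts to zero on $\langle w\rangle$. Thus $c$ restricts to zero on $\langle g'_p\rangle$ if and only if $\alpha=0$, a condition that does not involve $g'$.

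Apply this to the Chern classes, reduced modulo $p$, of the regular representation $\rho$ of $G'/A'$. They vanish on $\langle g'_p\rangle$ for the element found above, and so for every relevant $g'$. If $g'_p\notin A'$, however, then $\rho$ restricts to a multiple of the regular representation of $\langle g'_p\rangle$. Its total Chern class is then a positive power of $1-y^{p-1}$, for a polynomial generator $y$, and this is not $1$.
\end{proof}

For the rest of the section let $p>2$, and let $W\subseteq\cO$ be the ring of Witt vectors of $k$. Every irreducible Brauer character of the $p$-solvable group $G'/N'$ lifts to a $p$-rational character \cite{Is}. Such a lift has values in $W$ and occurs with multiplicity one in a projective $W(G'/N')$-module, so it is afforded over $W$. For each simple $B'$-module $S$ we can therefore fix an $\cO(G'/N')$-lattice $L'_S$ that lifts $S$ and is defined over $W$. Put
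\[
L_S=M\otimes_{B'}L'_S,\qquad L'=\bigoplus_SL'_S,\qquad L=\bigoplus_SL_S.
\]

\begin{lem}\label{lem:lifts}
The group $A$ acts on $L$ through a linear character.
\end{lem}

\begin{proof}
Put $C=C_G(A)$. Since $\ov{L_S}$ is simple, every full $G$-stable lattice in $K\otimes L_S$ is a scalar multiple of $L_S$. This applies to the sum of the projections of $L_S$ to the eigenspaces of $A$. Hence
\[
L=\bigoplus_{\lambda\in\Irr(A)}L_\lambda
\]
as an $\cO C$-lattice, where $A$ acts on $L_\lambda$ through $\lambda$. We claim that
\begin{equation}\label{eq:vanish}
\Ext^*_{kC}(\ov{L_\lambda},\ov{L_\nu})=0\qquad\text{whenever }\lambda\neq\nu.
\end{equation}
The $kC$-module $\ov L$ is semisimple and contains every simple module of the block $kCe$. The Ext quiver of a block is connected, so \eqref{eq:vanish} implies that only one $L_\lambda$ is non-zero, as required.

Let $X=\End_\cO(L)$. Call a class in $H^*(C,\ov X)$ \emph{liftable} if it comes from $H^*(C,X/pX)$. The liftable classes form a module over $H^*(C,\cO)$. The Morita equivalence identifies the map $H^*(G,X/pX)\to H^*(G,\ov X)$ with
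\[
\Ext^*_{RG'}(L'/pL',L'/pL')\longrightarrow\Ext^*_{kG'}(\ov{L'},\ov{L'}).
\]
This is surjective, because $R$ contains $W/pW=k$ and $L'/pL'\cong R\otimes_k\ov{L'}$. So every class restricted from $G$ is liftable.

\medskip\noindent\emph{Step 1: a class $\delta$ that makes every class liftable.}
The first Chern classes $c_1(\lambda)\in H^2(A,k)$, for $\lambda\in\Irr(A)$, generate a polynomial ring over which $H^*(A,k)$ is free. The group $G/C$ acts faithfully on their span. As $k$ is infinite, this span contains an element $y$ with trivial stabiliser in $G/C$.

Let $q$ be the $p$-part of $[C:A]$. The Chern class $c_q(\lambda{\uparrow}_A^C)$ restricts to $\binom{[C:A]}{q}c_1(\lambda)^q$ on $A$, and the binomial coefficient is prime to $p$. Hence some $\zeta\in H^{2q}(C,\cO)$ has image $y^q$ in $H^{2q}(A,k)$. Define $f_i$ and $\delta$ in $H^{\rm even}(C,\cO)$ by
\[
f(z)=\prod_{1\neq g\in G/C}(z-{}^g\zeta)=\sum_if_iz^i,\qquad\delta=f(\zeta),
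\]
where $z$ is an indeterminate. For $\alpha\in H^*(C,\ov X)$ we have
\[
\sum_if_i\res^G_C\tr^G_C(\zeta^i\alpha)=\sum_{g\in G/C}f({}^g\zeta)\,{}^g\alpha=\delta\alpha.
\]
So $\delta\alpha$ is liftable for every $\alpha$.

\medskip\noindent\emph{Step 2: $\delta$ is not a zero divisor.}
This is Duflot's argument \cite{Du}, in the form given in \cite{BH}. The group $A$ is central in $C$ and acts trivially on $\ov X$. So multiplication $A\times C\to C$ induces an injective map
\[
H^*(C,\ov X)\longrightarrow H^*(A,k)\otimes H^*(C,\ov X),
\]
compatible with cup products. Filter the target by the degree of the second factor. The lowest term in the image of $\delta$ is $\prod_{g\neq1}(y-{}^gy)^q\otimes1$, multiplication by which is injective. Hence multiplication by $\delta$ is injective on $H^*(C,\ov X)$.

\medskip\noindent\emph{Step 3: proof of \eqref{eq:vanish}.}
Let $X_1=\Hom_\cO(L_\lambda,L_\nu)$, a direct summand of the $\cO C$-lattice $X$. Some central element of $C$ acts on $X_1$ as a primitive $p$th root of unity $\xi$, so $1-\xi$ annihilates $H^*(C,X_1)$. Since $p>2$, we have $1-\xi\notin p\cO$. Thus the cochain complex of $C$ with coefficients in $X_1$ is a direct sum of complexes $\cO\xrightarrow{\pi^i}\cO$ with $\pi^i\notin p\cO$.

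Suppose that $H^*(C,\ov{X_1})\neq0$, and let $m$ be the least positive $i$ that occurs. Every class in $H^*(C,\ov{X_1})$ is represented by a cochain $x$ with $dx\equiv0\pmod{\pi^m}$. The Bockstein map
\[
\beta[\,\ov x\,]=[\,\ov{\pi^{-m}dx}\,]
\]
is well defined and non-zero, and it commutes with multiplication by $\delta$. As $\pi^{m+1}$ divides $p$, it kills all liftable classes. By Step 1, $\delta\beta(\alpha)=\beta(\delta\alpha)=0$ for every $\alpha$. Step 2 now gives $\beta=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:A}
If $p>2$, then some twist of $M$ matches $A$ with $A'$.
\end{prop}

\begin{proof}
Let $\lambda$ be the character given by Lemma \ref{lem:lifts}, and let $\chi_S$, $\chi'_S$ be the characters of $L_S$, $L'_S$. Take $\chi'\in\Irr(B'|1_{A'})$, with decomposition numbers $d_S$. The class function $\chi'-\sum d_S\chi'_S$ vanishes on $p$-regular elements and is inflated from $G'/A'$. It therefore vanishes at every $g'$ with $g'_p\in A'$. For $u\in Z(P)$ of order $p$, Lemma \ref{lem:support} and \eqref{eq:mu} give
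\[
\chi(u)=\sum_Sd_S\chi_S(u)=\lambda(u)\sum_Sd_S\chi_S(1)=\lambda(u)\chi(1).
\]
So $u$ acts on $M_{A'}$ as the scalar $\lambda(u)$. The conjugates of these elements $u$ generate $A$, and hence $A$ acts on $M_{A'}$ through a linear character. By Lemma \ref{lem:twist}, $|A|\leq|A'|$, and by symmetry $|A|=|A'|$. The last part of Lemma \ref{lem:twist} completes the proof.
\end{proof}

\section{Weiss' criterion and the main theorems}\label{sec:main}

Weiss' criterion is \cite[Theorem 2]{We}. We need it over $\cO$, for which see \cite[Theorem 1.2]{MSZ}.

\begin{thm}\label{thm:weiss}
Let $Q$ be a normal subgroup of a finite $p$-group $S$, and let $X$ be an $\cO S$-lattice that is free over $\cO Q$. If $X^Q\cong X/I(Q)X$ is a permutation lattice for $S/Q$, then $X$ is a permutation lattice for $S$.
\end{thm}

The next lemma is a simple case of the lifting results for permutation modules in \cite{We}. We include the short proof.

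\begin{lem}\label{lem:rigid}
Let $p>2$, let $S$ be a finite group and let $X$ be an $\cO S$-lattice. If $X/pX$ is a direct summand of a permutation $RS$-module, then $X^S\to(X/pX)^S$ is surjective.
\end{lem}

\begin{proof}
By a transfer argument we may assume that $S$ is a $p$-group. It is enough to show that $X$ is a permutation lattice, which we do by induction on $|S|$. By the Krull--Schmidt theorem,
\[
X/pX\cong R^r\oplus\bigoplus_iR[S/S_i]
\]
with proper subgroups $S_i$. By induction, the $S_i$-fixed generator of $R[S/S_i]$ lifts to $X^{S_i}$. We obtain a pure sublattice $X_0\cong\bigoplus_i\cO[S/S_i]$ such that $S$ acts trivially on $X/X_0$ modulo $p$. As $p>2$, it acts trivially on $X/X_0$. Finally $H^1(S,X_0)=\bigoplus_iH^1(S_i,\cO)=0$, so $X\cong X_0\oplus\cO^r$.
\end{proof}

The quotient of a reduced block by a normal $p$-subgroup need not be a block. The following proposition lets us pass to a smaller pair of reduced blocks instead.

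\begin{prop}\label{prop:descend}
Let $p>2$ and suppose that $M$ matches $Q$ with $Q'$. Put $H=QC_G(Q)$ and $H'=Q'C_{G'}(Q')$. Then there are a subgroup $\Delta\leq G\times G'$ and an $\cO\Delta$-lattice $Y_1$ such that:
\begin{enumerate}[(i)]
\item $\Delta$ projects onto both $G$ and $G'$, and meets them in $H$ and $H'$ respectively;
\item $M_{Q'}\cong Y_1{\uparrow}_\Delta^{G\times G'}$;
\item $Y_1$ induces a Morita equivalence between $\cO(H/Q)e$ and $\cO(H'/Q')e'$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Y=M_{Q'}$. We first construct the decomposition modulo $p$ and then lift it.

The group $Q\times Q'$ acts trivially on $Y$, so by Theorem \ref{thm:weiss} it permutes a basis of $M$. Both $Q$ and $Q'$ act freely on this basis, with the same orbits, and these orbits give a basis of $Y$. The point stabilisers are therefore graphs of isomorphisms $Q\to Q'$. Let $\Theta$ be the set of $Q\times Q'$-conjugacy classes of point stabilisers. For $\theta\in\Theta$, let $Y_\theta\subseteq Y/pY$ be the span of the orbits of type $\theta$, so that
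\[
Y/pY=\bigoplus_{\theta\in\Theta}Y_\theta.
\]

Let $\Gamma$ be the graph of any isomorphism $Q\to Q'$. The fixed points $M^\Gamma$ are spanned by the $\Gamma$-orbit sums of basis elements. The sum over an orbit of length greater than one maps into $pY$. So the image of $M^\Gamma$ in $Y/pY$ is $Y_\theta$ if $\Gamma\in\theta$, and zero if $\Gamma$ is not a point stabiliser. This description shows that $G\times G'$ acts on $\Theta$ and permutes the $Y_\theta$ accordingly. The stabilisers of $\theta$ in $G$ and in $G'$ are $H$ and $H'$.

We have $\End_{RG'}(Y/pY)=R(G/Q)e$. Since $G/H$ acts freely on $\Theta$, an element of this algebra preserves every $Y_\theta$ if and only if it lies in $R(H/Q)e$. In particular, the projection onto the sum of the $Y_\theta$ in one $G'$-orbit lies in $R(H/Q)e$. It is central there, and $\cO(H/Q)e$ is a block, so it is the identity. Hence $G'$ is transitive on $\Theta$, and by symmetry so is $G$. Fix $\theta_1\in\Theta$ and let $\Delta$ be its stabiliser in $G\times G'$. Then (i) holds, $Y/pY$ is induced from $Y_{\theta_1}$, and
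\begin{equation}\label{eq:end}
\End_{RH'}(Y_{\theta_1})=R(H/Q)e,\qquad \End_{RH}(Y_{\theta_1})=\big(R(H'/Q')e'\big)^{\rm op}.
\end{equation}

Let $\Lambda=\End_{\cO H'}(Y)$, on which $\Delta$ acts by conjugation, and let $f_\theta$ be the projection of $Y/pY$ onto $Y_\theta$. The lattice $Y$ is projective over $\cO(H'/Q')$, and $Y/pY\cong Y_\theta{\uparrow}_{H'}^{G'}$ for each $\theta$. By Frobenius reciprocity,
\[
\Lambda/p\Lambda=\End_{RH'}(Y/pY)=\bigoplus_{\theta\in\Theta}R(G/Q)e\cdot f_\theta\cong R(G/Q)e\otimes_RR\Theta.
\]
Here $\Delta$ acts on the first factor by conjugation, through $G$, and on the second by permuting $\Theta$. So $\Lambda/p\Lambda$ is a summand of a permutation module. By Lemma \ref{lem:rigid}, $\Lambda^\Delta\to(\Lambda/p\Lambda)^\Delta$ is surjective, and therefore $f_{\theta_1}$ lifts to an idempotent of $\Lambda^\Delta=\End_{\cO\Delta}(Y)$.

Let $Y_1$ be the image of this idempotent. The natural map $Y_1{\uparrow}_\Delta^{G\times G'}\to Y$ is an isomorphism modulo $p$, which gives (ii). As a summand of $Y$, the lattice $Y_1$ is projective over $\cO(H/Q)$ and over $\cO(H'/Q')$. By \eqref{eq:end} and Nakayama's lemma, each of the two algebras in (iii) is the full endomorphism ring of $Y_1$ over the other. This gives (iii).
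\end{proof}

\begin{prop}\label{prop:N}
If $p>2$, then $N$ acts on $M_{N'}$ through a linear character.
\end{prop}

\begin{proof}
We use induction on $|P|$, the case $P=1$ being trivial. Twisting does not affect the statement, so by Proposition \ref{prop:A} we may assume that $M$ matches $A\neq1$ with $A'$. Apply Proposition \ref{prop:descend} to these subgroups. Then $H=C_G(A)$ is a normal subgroup of $G$ containing $N$, so $O_p(H/A)=N/A$, and similarly for $H'$. The blocks in Proposition \ref{prop:descend}(iii) are reduced and have smaller defect. By induction, $N$ acts on $(Y_1)_{N'}$ through a linear character. By parts (i) and (ii), $M_{N'}$ is, as a left $\cO H$-module, a direct sum of copies of $(Y_1)_{N'}$.
\end{proof}

\begin{thm}\label{thm:reduced}
Suppose either that $p>2$, or that $G$ and $G'$ have normal Sylow $p$-subgroups. Then some twist of $M$ has trivial source. In particular, $M$ has linear source.
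\end{thm}

\begin{proof}
By Proposition \ref{prop:normal} or Proposition \ref{prop:N}, $N$ acts on $M_{N'}$ through a linear character. Lemma \ref{lem:twist} and symmetry give $|N|=|N'|$, so after twisting we may assume that $M$ matches $N$ with $N'$. By Theorem \ref{thm:weiss}, applied to $1\times N'\lhd P\times P'$, it suffices to arrange that $M_{N'}$ is a permutation lattice for $P\times P'$.

If $P=N$ and $P'=N'$, then $P\times P'$ acts trivially on $M_{N'}$ and we are done. Otherwise $p>2$, and we apply Proposition \ref{prop:descend} to $N$ and $N'$. Now $H=N\times Z$ and $H'=N'\times Z'$, so $Y_1$ induces a Morita equivalence between $\cO$ and $\cO$. It thus has rank one and affords a linear character $\nu$ of $\Delta$. The $p$-part of $\nu$ is trivial on $H\times H'$. Through $\Delta/H'\cong G$, it defines a linear character $\omega$ of $G/N$ of $p$-power order. After replacing $M$ by $\omega^{-1}M$, the lattice $M_{N'}$ is induced from a linear character of $p'$-order. By Mackey's formula it is then a permutation lattice for $P\times P'$.
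\end{proof}

We now drop Assumption \ref{ass} and recall three standard facts.
\begin{enumerate}[(a)]
\item A block with normal defect group $D$ is Morita equivalent, by a bimodule with trivial source, to a reduced block of a group $D\rtimes E$ with $E$ a $p'$-group (\cite[Theorem A]{Ku}, \cite[Theorem 6.14.1]{Lin}).
\item A block of a $p$-solvable group is Morita equivalent, by a bimodule with endopermutation source, to a reduced block. This is Puig's form of Fong reduction; see \cite[\S10.6]{Lin}.
\item The classes of Morita equivalences with trivial, linear and endopermutation source are each closed under composition and inversion (\cite[\S7]{Pu}, \cite[\S2]{BKL}).
\end{enumerate}

\begin{thm}\label{thm:normal}
Let $p$ be any prime and let $b$, $b'$ be blocks with normal defect groups. Then every Morita equivalence between $b$ and $b'$ has linear source. In particular, $\Pic(b)=\cL(b)$.
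\end{thm}

\begin{proof}
By (a) and (c) we may assume that $b$ and $b'$ are reduced blocks of groups with normal Sylow $p$-subgroups. Theorem \ref{thm:reduced} then applies.
\end{proof}

\begin{thm}\label{thm:solvable}
Let $p>2$ and let $b$, $b'$ be blocks of $p$-solvable groups $G$, $G'$. Then every Morita equivalence between $b$ and $b'$ has endopermutation source, and it has linear source if $O_{p'}(G)$ and $O_{p'}(G')$ are central. In particular, $\Pic(b)=\cE(b)$.
\end{thm}

\begin{proof}
If $O_{p'}(G)$ and $O_{p'}(G')$ are central, then $b$ and $b'$ are reduced and Theorem \ref{thm:reduced} applies. The general case follows from this one by (b) and (c).
\end{proof}

Recall that a block is \emph{inertial} if it is Morita equivalent to its Brauer correspondent by a bimodule with endopermutation source.

\begin{cor}
Let $b$ and $b'$ be Morita equivalent blocks. Suppose either that both are inertial, or that $p>2$ and both are blocks of $p$-solvable groups. Then every Morita equivalence between them has endopermutation source, and they have isomorphic defect groups and fusion systems. If both have normal defect groups, then they are Morita equivalent by a bimodule with trivial source.
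\end{cor}

\begin{proof}
The first claim follows from Theorems \ref{thm:normal} and \ref{thm:solvable} together with (c). Morita equivalences with endopermutation source preserve defect groups and fusion systems \cite[Theorem 9.11.2]{Lin}. The last claim follows from (a), (c) and Theorem \ref{thm:reduced}.
\end{proof}

\end{document}
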